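# A (1+η)-Lipschitz decoder for CountSketch and optimal private frequency estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Private linear sketches usually add noise to every counter. We show that an ordinary CountSketch can instead be decoded to a sparse vector of ℓ₁-sensitivity 1+η, for any fixed η>0, with the usual ℓ₂-tail accuracy and asymptotic space. The Laplace, Gaussian and truncated Laplace mechanisms then need only 1+η times the noise they would add to the exact histogram. Under (ε,δ)-differential privacy, the maximum error due to privacy over a universe of size $U$ falls from $O(\sqrt{\log U\log(1/\delta)}/\varepsilon)$ to the optimal $O(\log(1/\delta)/\varepsilon)$. Under zero-concentrated differential privacy (zCDP), we remove a factor $\sqrt{\log(1/\beta)}$ from the uniform bound of Zhao et al., where β is the failure probability.

## 1. Setting and previous results

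A stream of insertions and deletions defines a vector $f\in\mathbb R^U$, with $N=\|f\|_1$. Let $f_{-s}$ be $f$ with its $s$ largest entries in absolute value set to zero, and put
$$\Delta_s(f)=\|f_{-s}\|_2/\sqrt s\le N/s .$$
Taking $s=\lceil1/\gamma\rceil$ gives the familiar error $\gamma N$.

Inputs are *neighbours* if $\|f-f'\|_1\le1$. The replacement convention of [Z+] changes noise scales by at most a factor 2. As in [Z+, PT], hash functions are fully random and there is one release, which may be queried any number of times.

A CountSketch [CCF] on universe $[n]$, with $k$ rows and $w$ columns, uses functions $h_r:[n]\to[w]$ and $\sigma_r:[n]\to\{\pm1\}$. It stores the table
$$(Af)_{r,c}=\sum_{j:\,h_r(j)=c}\sigma_r(j)f_j .$$
Note that $\|Af\|_1\le k\|f\|_1$.

The best previous results that I know of are the following.

* **Zhao et al. [Z+, Theorems 3.1 and 3.2]** initialize $O(s\log(1/\beta))$ counters with Gaussian noise and obtain ρ-zCDP. Let $\hat f$ and $\tilde f$ be the estimates with and without noise. With probability $1-\beta$,
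$$\sup_x|\hat f(x)-\tilde f(x)|=O\Big(\sqrt{\log(1/\beta)\log(s/\beta)/\rho}\Big).$$

* **Pagh and Thorup [PT]** show that this Private CountSketch estimates each item within $\Delta_s(f)+O(\sqrt{\log(1/\beta)/\rho})$. Recent work still builds on this bound [PS]. For all items simultaneously under (ε,δ)-DP, it gives privacy error $O(\sqrt{\log U\log(1/\delta)}/\varepsilon)$ with $O(s\log U)$ counters. Laplace noise on the counters, as in [MDD], gives $O(\log U/\varepsilon)$.

* **Lebeda and Tětek [LT]** obtain maximum error $N/(s+1)+O(\log(1/\delta)/\varepsilon)$ in $O(s)$ words from the Misra–Gries summary. They also post-process that summary to ℓ₁-sensitivity 2. It does not support deletions or give the ℓ₂-tail guarantee.

## 2. New results

Throughout, $s\ge1$ is an integer, $0<\eta\le1$ and $0<\beta\le1/3$.

**Theorem 1 (Lipschitz decoding).** There is a random linear sketch from which one can compute a vector $v(f)\in\mathbb R^n$ with $O(s/\eta^2)$ nonzero entries, such that for every outcome of the hash functions and all $f,f'$,
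$$\|v(f)-v(f')\|_1\le(1+\eta)\|f-f'\|_1 .$$
It comes in two versions.

**(a) All items.** The sketch is a CountSketch with $O(\eta^{-1}\log(U/\beta))$ rows and $O(s/\eta^3)$ columns. Here $n=U$ and $\tilde f=v(f)$. For each $f$, with probability at least $1-\beta$,
$$\|\tilde f-f\|_\infty\le\Delta_s(f).$$

**(b) Each item.** Items are first hashed by random maps $\phi:[U]\to[n]$ and $\zeta:[U]\to\{\pm1\}$, with $n=O(s/\beta)$. They then enter a CountSketch with $O(\eta^{-1}\log(1/\beta))$ rows and $O(s/\eta^3)$ columns. Put $\tilde f(x)=\zeta(x)v(f)_{\phi(x)}$. For each $f$ and $x$, with probability at least $1-\beta$,
$$|\tilde f(x)-f_x|\le\Delta_s(f).$$

Decoding takes time polynomial in $n$ and the table size, and space linear in the table size. There is also a one-time, data-independent test of the hash functions, which takes exponential time if done naively. Section 5.1 shows how to skip it or speed it up.

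**Theorem 2 (Private release).** Let $\Lambda=1+\eta$, $0<\delta\le1/2$, and
$$T=\frac{\Lambda}{\varepsilon}\ln\Big(1+\frac{e^\varepsilon-1}{2\delta}\Big).$$
Add independent noise from the table below to each coordinate of $v(f)$. Define $\hat f$ from the noisy vector as $\tilde f$ was defined from $v(f)$. The stated privacy holds for every fixed, public choice of hash functions.

| Privacy | Noise | $E(q)$ |
|---|---|---|
| ρ-zCDP | Gaussian, variance $\Lambda^2/(2\rho)$ | $\Lambda\sqrt{\ln(1/q)/\rho}$ |
| ε-DP | Laplace, scale $\Lambda/\varepsilon$ | $\Lambda\ln(1/q)/\varepsilon$ |
| (ε,δ)-DP | the same Laplace, conditioned on $[-T,T]$ | $\min\{T,\ \Lambda\ln(1/q)/\varepsilon\}$ |

The errors satisfy the following bounds.

1. With probability at least $1-\beta$, $\sup_x|\hat f(x)-\tilde f(x)|\le E(\beta/n)$. In the third row this supremum is always at most $T$.
2. For each $x$, with probability at least $1-2\beta$, $|\hat f(x)-f_x|\le\Delta_s(f)+E(\beta)$.
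3. In version (a), with probability at least $1-2\beta$, $\|\hat f-f\|_\infty\le\Delta_s(f)+E(\beta/U)$.

For fixed η, the space and update time match those of [Z+, PT] up to constant factors. The table compares the privacy costs. Its first row assumes $\varepsilon\le1$ and $U\ge1/\delta$.

| Quantity | Previously | Here |
|---|---|---|
| Maximum privacy error, (ε,δ)-DP | $O(\sqrt{\log U\log(1/\delta)}/\varepsilon)$ [PT] | $(1+\eta)\ln(2/\delta)/\varepsilon$ |
| $\sup_x\lvert\hat f(x)-\tilde f(x)\rvert$, zCDP | $O(\sqrt{\log(1/\beta)\log(s/\beta)/\rho})$ [Z+] | $O(\sqrt{\log(s/\beta)/\rho})$ |
| Privacy error of one item, zCDP | $O(\sqrt{\log(1/\beta)/\rho})$ [PT] | $(1+\eta)\sqrt{\ln(1/\beta)/\rho}$ |
| ℓ₁-sensitivity | $k$ for the table; 2 without deletions [LT] | $1+\eta$ |

Proposition 9 shows that the new bound in the first row is optimal up to a constant factor for fixed ε. It also shows that no decoder for the Gaussian sketches of [Z+, PT] can have maximum error independent of $U$.

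Theorem 2 adds noise at release. Its table in memory is therefore not private, and its estimates can be biased. Our last theorem keeps both of these features of [Z+] and still achieves the third row.

**Theorem 3 (Noise at initialization).** The ρ-zCDP Private CountSketch with $O_\eta(\log(1/\beta))$ rows and $O_\eta(s)$ columns has an unbiased estimator such that, for each $f$ and $x$, with probability at least $1-3\beta$,
$$|\hat f(x)-f_x|\le\Delta_s(f)+(1+\eta)\sqrt{\ln(1/\beta)/\rho}.$$

For comparison, the median used in [Z+, PT] inflates the noise by a factor $\sqrt{\pi/2}$ as $k\to\infty$, even without collisions.

**Idea and credits.** One counter can determine the medians of many items, so the vector of medians can have large sensitivity. We instead select items jointly. At each threshold, a selected set pays once for each of its counters that is below the threshold, however many items share that counter. Expansion makes the optimal set monotone in the counters. Averaging over the reward per item then turns the sensitivity of the optimal *value* into sensitivity of the *solution*.

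Reducing sensitivity by post-processing a summary follows [LT]. Expanders are standard in sparse recovery [BGIKS], and our closure argument is of the kind used in [BMRV]. The monotonicity argument is that of Topkis [Top], and the averaged solution is related to Hajek's balanced loads [Haj]. Theorem 3 uses Huber's estimator [Hub].

**Chernoff bound.** If $X$ is a sum of independent $[0,1]$-valued variables with $\mathbb EX\le\mu\le a$, then
$$\Pr[X\ge a]\le e^{-\mu}(e\mu/a)^a. \tag{1}$$
The right side is at most $e^{-\mu}$ if $a=3\mu$, and at most $e^{-a}$ if $a\ge8\mu$.

## 3. The decoder

Fix the parameters
$$\alpha=\frac1{\lceil16/\eta\rceil},\qquad K=\frac{5s}{\alpha^2},\qquad w=\frac{8K}{\alpha},\qquad k\ge\frac1\alpha,$$
$$m_0=5sk,\qquad m_1=m_0/\alpha=\alpha Kk,$$
$$t_0=2\alpha,\qquad t_1=1-5\alpha,\qquad \ell=t_1-t_0=1-7\alpha .$$

Call the hash functions *expanding* if every $J\subseteq[n]$ with $|J|\le K$ occupies at least $(1-\alpha)k|J|$ counters. This is the test mentioned after Theorem 1. If it fails, the decoder outputs $0$. For the rest of this section, assume that it passes.

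To handle signs, form a bipartite graph between $V=[n]\times\{\pm1\}$ and $R=[k]\times[w]\times\{\pm1\}$, with neighbourhoods
$$\Gamma(j,\tau)=\{(r,h_r(j),\tau\sigma_r(j)):r\in[k]\}.$$
This graph also expands:
$$|\Gamma(S)|\ge(1-\alpha)k|S|\qquad\text{for all }S\subseteq V\text{ with }|S|\le K. \tag{2}$$
To see this, let $J_1$ be the items that occur in $S$, and $J_2$ those that occur with both signs. Then $\Gamma(S)$ contains a copy of each counter occupied by $J_1$, and both copies of each counter occupied by $J_2$. Since $|S|=|J_1|+|J_2|$, (2) follows.

### 3.1 Decoding a set

Call $B\subseteq R$ *light* if $|B|\le m_1$. For light $B$ and $t\in[t_0,t_1]$, consider the problem of maximizing
$$F_{B,t}(S)=tk|S|-|\Gamma(S)\setminus B|\qquad\text{over }S\subseteq V,\ |S|\le K .$$

**Lemma 4.**

1. Every maximizer has size at most $|B|/(4\alpha k)\le K/4$.
2. There is a maximizer $S(B,t)$ containing all the others. If $B\subseteq B'$ are light and $t\le t'$, then $S(B,t)\subseteq S(B',t')$.
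3. If $|\Gamma(u)\setminus B|\le2\alpha k$, then $u\in S(B,t)$.

*Proof.* By (2), a maximizer $S$ satisfies
$$0=F_{B,t}(\emptyset)\le F_{B,t}(S)\le|B|-4\alpha k|S| .$$
This proves part 1.

Let $S$ and $S'$ maximize $F_{B,t}$ and $F_{B',t'}$ respectively. By part 1, $S\cup S'$ is feasible. Moreover,
$$\begin{aligned}
F_{B',t'}(S\cup S')-F_{B',t'}(S')
&=t'k|S\setminus S'|-|\Gamma(S)\setminus(B'\cup\Gamma(S'))|\\
&\ge tk|S\setminus S'|-|\Gamma(S)\setminus(B\cup\Gamma(S\cap S'))|\\
&=F_{B,t}(S)-F_{B,t}(S\cap S')\ \ge\ 0 .
\end{aligned}$$
So $S\cup S'$ maximizes $F_{B',t'}$. The case $(B,t)=(B',t')$ gives the largest maximizer, and the general case gives monotonicity.

For part 3, adding $u$ to a maximizer keeps it feasible by part 1. It does not decrease $F_{B,t}$, because $t\ge2\alpha$. ∎

For light $B$ define
$$g(B)=\frac1\ell\int_{t_0}^{t_1}\mathbf 1_{S(B,t)}\,dt\ \in[0,1]^V .$$

**Lemma 5.** If $B\subseteq B'$ are light, then
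$$\|g(B')-g(B)\|_1\le\frac{|B'\setminus B|}{k\ell}.$$
In particular, $\|g(B)\|_1\le|B|/(k\ell)$.

*Proof.* The optimal value $\Phi_B(t)=\max_{|S|\le K}F_{B,t}(S)$ is a maximum of finitely many affine functions of $t$. Its derivative is $k|S(B,t)|$ at all but finitely many points. Hence
$$k\ell\,\|g(B)\|_1=\Phi_B(t_1)-\Phi_B(t_0).$$
By Lemma 4, $g(B')\ge g(B)$ in every coordinate. Therefore
$$k\ell\,\|g(B')-g(B)\|_1=\big[\Phi_{B'}(t_1)-\Phi_B(t_1)\big]-\big[\Phi_{B'}(t_0)-\Phi_B(t_0)\big].$$
For every $S$ and $t$ we have $0\le F_{B',t}(S)-F_{B,t}(S)\le|B'\setminus B|$. So the first bracket is at most $|B'\setminus B|$, and the second is nonnegative.

The last claim follows because $g(\emptyset)=0$, by Lemma 4(1). ∎

We extend $g$ to all sets by fading it out. Put
$$p(m)=\min\Big\{1,\ \frac{m_1-m}{m_1-m_0}\Big\},\qquad
\psi(B)=\begin{cases}p(|B|)\,g(B)&\text{if $B$ is light},\\0&\text{otherwise.}\end{cases}$$
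We claim that for all $B,B'\subseteq R$,
$$\|\psi(B)-\psi(B')\|_1\le\frac{1+\eta}{k}\,|B\,\triangle\,B'| . \tag{3}$$
By the triangle inequality, it suffices to treat the case where $B'$ is $B$ plus one element. Let $m=|B|$. If $m\ge m_1$, both vectors vanish. Otherwise Lemma 5 gives
$$\begin{aligned}
k\ell\,\|\psi(B')-\psi(B)\|_1&\le p(m+1)+m\big(p(m)-p(m+1)\big)\\
&\le\frac{(m_1-m-1)+m}{m_1-m_0}\le\frac1{1-\alpha}.
\end{aligned}$$
Since $\alpha\le\eta/16\le1/16$, we have $\frac1{(1-\alpha)\ell}\le\frac1{1-8\alpha}\le1+16\alpha\le1+\eta$. This proves (3).

### 3.2 Decoding a table

For $y\in\mathbb R^{k\times w}$ and $\theta\ge0$, let $B_\theta(y)=\{(r,c,\tau):\tau y_{r,c}>\theta\}$. The decoder $D$ is defined by
$$G(y)=\int_0^\infty\psi(B_\theta(y))\,d\theta,\qquad D(y)_j=G(y)_{(j,+1)}-G(y)_{(j,-1)} .$$
Checking one counter at a time shows that
$$\int_0^\infty|B_\theta(y)\triangle B_\theta(y')|\,d\theta=\|y-y'\|_1 .$$
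Together with (3), this gives
$$\|D(y)-D(y')\|_1\le\frac{1+\eta}{k}\|y-y'\|_1 . \tag{4}$$
Hence $f\mapsto D(Af)$ is $(1+\eta)$-Lipschitz in ℓ₁.

The sets $B_\theta(y)$ are nested. If $B^*$ is the largest light one, Lemma 4 shows that $G(y)$ is supported on $S(B^*,t_1)$. So $D(y)$ has at most $K/4$ nonzero entries.

### 3.3 Locating the maximizers

Say that $C\subseteq V$ is *closed for* $B$ if every $u\notin C$ has at most $2\alpha k$ neighbours in $B\cup\Gamma(C)$.

The *greedy procedure* starts with $C=\emptyset$. While $|C|<K$ and some vertex violates this condition, it adds the first such vertex. If $B$ is light, then after $m\ge1$ additions,
$$(1-\alpha)km\le|B\cup\Gamma(C)|<\alpha Kk+(1-2\alpha)km . \tag{5}$$
This forces $m<K$. So the procedure stops only when no violating vertex remains.

**Lemma 6.** Let $C$ be closed for $B$, and let $W\subseteq V$ have at most one element. If $B'\subseteq B\cup\Gamma(W)$ is light, then $S(B',t)\subseteq C\cup W$ for all $t\in[t_0,t_1]$.

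*Proof.* Let $S=S(B',t)$, and suppose that $X=S\setminus(C\cup W)$ is nonempty. Since $|X\cup W|\le K/4+1\le K$, inequality (2) gives
$$|\Gamma(X)\setminus\Gamma(W)|\ge(1-\alpha)k(|X|+|W|)-k|W|\ge(1-2\alpha)k|X| .$$
By closedness, at most $2\alpha k|X|$ of these neighbours lie in $B\cup\Gamma(C)$. The others lie outside $B'\cup\Gamma(S\setminus X)$. Hence
$$F_{B',t}(S)-F_{B',t}(S\setminus X)\le tk|X|-(1-4\alpha)k|X|<0,$$
which contradicts the maximality of $S$. ∎

**Computation.** There are at most $kw+1$ distinct sets $B_\theta(y)$. For each light one, $B$, run the greedy procedure to obtain $C$. By Lemma 6, $S(B,t)$ is the largest maximizer of $F_{B,t}$ among subsets of $C$. The size constraint is now vacuous, because $|C|<K$.

This is a selection problem with shared costs, which is solved by a minimum cut in a network with $O(Kk)$ edges [Rhy]. The solution changes only at values $t=a/(kb)$ with integers $0\le a\le Kk$ and $1\le b\le K$. So both integrals are sums of polynomially many terms. Thus $D(y)$ is computable in time $\mathrm{poly}(n,k,w)$ with $O(kw)$ words.

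## 4. Accuracy

**Lemma 7.** Random hash functions fail to be expanding with probability at most $(n/s)e^{-\alpha k}$.

*Proof.* Fix a set $J$ of size $a\le K$ and reveal its $ak$ hash values in turn. Each lands on an already occupied counter with conditional probability at most $a/w$. So the number of repeats is dominated by a $\mathrm{Bin}(ak,a/w)$ variable. By (1) and $\alpha k\ge1$, it reaches $\alpha ak$ with probability at most
$$\Big(\frac{ea}{8K}\Big)^{\alpha ak}\le\Big(\frac aK\,e^{-\alpha k}\Big)^a .$$
There are at most $(en/a)^a$ such sets. With $\xi=(en/K)e^{-\alpha k}$, the failure probability is at most
$$\min\Big\{1,\sum_{a\ge1}\xi^a\Big\}\le2\xi\le(n/s)e^{-\alpha k}.\qquad∎$$

**Lemma 8.** Fix $f\in\mathbb R^n$ and $x\in[n]$. The probability that the hash functions are expanding and $|D(Af)_x-f_x|>3\Delta_s(f)$ is at most $2e^{-2\alpha k}$.

*Proof.* Write $\Delta=\Delta_s(f)$ and $y=Af$. Let $y^\circ=A(f-f_xe_x)$ be the table without item $x$, and put
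$$H=\{(r,c):|y^\circ_{r,c}|>\Delta\},\qquad B^\circ=H\times\{\pm1\}.$$

*Step 1: $H$ is small.* The $s$ largest entries of $f$ occupy at most $sk$ counters. Let $z$ be $f_{-s}$ with coordinate $x$ set to zero. On all other counters, $y^\circ$ agrees with $Az$.

Condition on the functions $h_r$. The entries of $Az$ are then independent and centred, and their variances sum to $k\|z\|_2^2\le sk\Delta^2$. By Chebyshev's inequality, the expected number that exceed Δ in absolute value is at most $sk$. (If $\Delta=0$, then $z=0$ and there are none.) By (1),
$$|H|\le4sk \tag{6}$$
except with probability $e^{-sk}\le e^{-2\alpha k}$. When (6) holds, $B^\circ$ is light.

*Step 2: $x$ avoids the closure.* Run the greedy procedure on $B^\circ$, ignoring the two vertices $(x,\pm1)$. Whether or not the hash functions expand, this produces a set $C$ with $|C|\le K$. Let $Z$ consist of the counters in $H$ and the counters occupied by items of $C$.

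The sets $H$, $C$ and $Z$ do not depend on the hash values of $x$. Condition on all other hash values, and suppose that (6) holds. Then $|Z|\le2Kk$, so the number of rows $r$ with $(r,h_r(x))\in Z$ has mean $|Z|/w\le\alpha k/4$. By (1),
$$\#\{r:(r,h_r(x))\in Z\}\le2\alpha k \tag{7}$$
except with probability $e^{-2\alpha k}$.

Now assume (6), (7) and expansion. By (5), the procedure stopped with no violating vertex other than possibly $(x,\pm1)$. By (7), those two vertices do not violate the condition either. So $C$ is closed for $B^\circ$, and it contains neither $(x,+1)$ nor $(x,-1)$.

*Step 3: the value of the decoder.* Choose $\tau\in\{\pm1\}$ with $\tau f_x=|f_x|$. Put $u=(x,\tau)$ and $\bar u=(x,-\tau)$. For $\theta\ge\Delta$ we have
$$B_\theta(y)\subseteq B^\circ\cup\Gamma(u),\qquad |B_\theta(y)|\le|H|+k\le m_0 .$$
The size bound uses that $B_\theta(y)$ contains at most one copy of each counter. So $\psi=g$ on these sets, and three facts follow.

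* If $\theta\ge\Delta$, Lemma 6 with $W=\{u\}$ gives $\psi(B_\theta(y))_{\bar u}=0$.
* If $\theta\ge|f_x|+\Delta$, then $B_\theta(y)\subseteq B^\circ$. Lemma 6 with $W=\emptyset$ gives $\psi(B_\theta(y))_u=0$.
* If $\Delta\le\theta<|f_x|-\Delta$, every neighbour of $u$ whose counter is outside $H$ lies in $B_\theta(y)$. By (7) and Lemma 4(3), $\psi(B_\theta(y))_u=1$.

All coordinates of ψ lie in $[0,1]$. Integrating over θ gives
$$0\le G(y)_{\bar u}\le\Delta,\qquad |f_x|-2\Delta\le G(y)_u\le|f_x|+\Delta .$$
Since $\tau D(y)_x=G(y)_u-G(y)_{\bar u}$, the error is at most $3\Delta$. ∎

## 5. Proof of Theorem 1

**Version (a).** Use the construction with $9s$ in place of $s$ and with $k=\lceil\alpha^{-1}\ln(3U/\beta)\rceil$. Set $v(f)=D(Af)$.

Section 3 gives the Lipschitz and sparsity bounds, which are trivial if the test fails. By Lemmas 7 and 8, all errors are at most $3\Delta_{9s}(f)\le\Delta_s(f)$, except with probability $3Ue^{-\alpha k}\le\beta$.

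**Version (b).** Use the construction with $s'=49s$ in place of $s$, and take
$$n=s'\lceil6/\beta\rceil,\qquad k=\lceil\alpha^{-1}\ln(18/\beta^2)\rceil .$$
Let $(Pf)_j=\sum_{i:\phi(i)=j}\zeta(i)f_i$ and $v(f)=D(APf)$. The map $P$ does not increase ℓ₁ norms, so (4) gives the Lipschitz bound.

Write $\Delta=\Delta_{s'}(f)$ and $z=f_{-s'}$. Each of the following events fails with probability at most $s'/n$.

* None of the $s'$ largest items, other than $x$ itself, is mapped to $\phi(x)$.
* The remaining items other than $x$ contribute at most Δ in absolute value to $(Pf)_{\phi(x)}$. Their contribution has second moment at most $s'\Delta^2/n$, so Chebyshev's inequality applies.
* $\|Pz\|_2\le2\|z\|_2$. The variable $\|Pz\|_2^2$ has mean $\|z\|_2^2$ and variance $\frac2n\sum_{i\ne j}z_i^2z_j^2\le\frac2n\|z\|_2^4$, so Chebyshev's inequality applies again.

The first two events give $|\zeta(x)(Pf)_{\phi(x)}-f_x|\le\Delta$. Since $Pf-Pz$ is $s'$-sparse, the third gives $\Delta_{s'}(Pf)\le2\Delta$.

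Condition on $P$, and apply Lemmas 7 and 8 to $Pf$ and $\phi(x)$. The total error is at most $7\Delta\le\Delta_s(f)$. The failure probability is at most
$$\frac{3s'}n+\Big(\frac n{s'}+2\Big)e^{-\alpha k}\le\frac\beta2+\Big(\frac7\beta+2\Big)\frac{\beta^2}{18}\le\beta .\qquad∎$$

### 5.1 The cost of the expansion test

The direct test enumerates $n^{O(K)}$ sets in $O(kw)$ space and never reads the data. For fixed η there are three cheaper options.

**Skip the test.** Except with probability β, the hash functions are expanding, and then the Lipschitz bound holds for all inputs simultaneously. The third mechanism of Theorem 2 becomes a polynomial-time $(\varepsilon,\delta+\beta)$-DP algorithm. In version (a), taking $\beta=\delta\ge1/U$ still uses $O(s\log U)$ counters.

**A quasi-polynomial test with the same space.** Let $L=\lceil\ln(1/\beta)\rceil$. We reduce version (b) to the case $s=O(L)$. If $s>L$, hash the items into $\lceil s/L\rceil$ groups. Give each group a version (b) sketch with parameter $7L$, using the same hash functions in every group. The concatenated output is still $(1+\eta)$-Lipschitz.

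For accuracy, let $\Delta=\Delta_s(f)$, and give each item with $f_j\neq0$ the weight $\min\{1,f_j^2/\Delta^2\}$. The weights sum to at most $2s$. By (1), the group of $x$ has weight at most $6L+1\le7L$, except with probability β. In that case at most $7L$ of its entries exceed Δ in absolute value, and the rest have squared norm at most $7L\Delta^2$. So $\Delta_{7L}$ of that group is at most Δ.

The failure probability becomes $2\beta$, the space remains $O(sL)$, and the test takes time $\exp(O(L^2))$.

**A polynomial test with $O(sL^2)$ counters.** After this reduction, increase $k$ to at least $(K/\alpha)\ln(n^2/\beta)=O(L^2)$. Test only that every two items share fewer than $\alpha k/K$ counters. This implies expansion, because a set of size $a\le K$ then occupies at least $ak-\binom a2\alpha k/K$ counters.

Two items share $k/w=\alpha k/(8K)$ counters on average. By (1), the test fails with probability at most $n^2e^{-\alpha k/K}\le\beta$. It runs in time $\mathrm{poly}(1/\beta)$.

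In the last two options, replacing β by $\beta/U$ gives accuracy for all items.

## 6. Private release and its optimality

**Proof of Theorem 2.** Fix the hash functions. For neighbouring inputs, the difference $d=v(f')-v(f)$ satisfies $\|d\|_2\le\|d\|_1\le\Lambda$. The first two rows are therefore the standard Gaussian and Laplace mechanisms [BS, DMNS].

The third row uses the truncated Laplace distribution of [GDGK]. We give the proof because $d$ may be spread over many coordinates. Put $b=\Lambda/\varepsilon$, and note that $T\ge\Lambda$ because $\delta\le1/2$. Where both output densities are positive, their ratio is at most $e^{\|d\|_1/b}\le e^\varepsilon$. The output on $f$ falls outside the support of the output on $f'$ with probability at most
$$\sum_j\frac{e^{|d_j|/b}-1}{2(e^{T/b}-1)}\le\frac{e^{\|d\|_1/b}-1}{2(e^{T/b}-1)}\le\delta .$$
The first inequality holds because $a\mapsto e^a-1$ is superadditive on $[0,\infty)$. This proves (ε,δ)-DP.

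In each row, one noise coordinate exceeds $E(q)$ in absolute value with probability at most $q$. The three error bounds follow from Theorem 1 and union bounds. ∎

**Storing the release.** The noisy vector $\hat v$ can be written out in one pass. It can also be represented by the sparse vector $v(f)$ together with a secret random function that supplies the noise.

For a small public summary, keep only the $M$ entries of $\hat v$ that are largest in absolute value, where $M=O(s/\eta^2)$ is the sparsity bound. This at most doubles the privacy term in bounds 1 and 3. Indeed, suppose that all noise is at most $E$ in absolute value, and that a coordinate with $v_j\ne0$ is dropped. Then some coordinate with $v_i=0$ is kept. So $|\hat v_j|\le|\hat v_i|\le E$, and hence $|v_j|\le2E$.

The matching lower bounds are standard packing arguments [HT, BS]. They apply without any limit on space, and they use inputs with $\Delta_s(f)=0$.

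**Proposition 9.** Suppose that an algorithm satisfies $\|\hat f-f\|_\infty\le E$ with probability at least $2/3$ on every input with one nonzero entry.

* If it is (ε,δ)-DP, then $2E+1\ge\varepsilon^{-1}\ln\big(\tfrac13\min\{U,(e^\varepsilon-1)/\delta\}\big)$.
* If it is ρ-zCDP, then $\rho(2E+1)^2\ge\tfrac23\ln U-\ln2$.

*Proof.* Let $m=\lfloor2E\rfloor+1$. The $U$ events $\|\hat f-me_j\|_\infty\le E$ are disjoint. So one of them has probability at most $1/U$ on input $0$, while it has probability at least $2/3$ on input $me_j$.

Under (ε,δ)-DP, group privacy gives
$$\tfrac23\le e^{\varepsilon m}\Big(\frac1U+\frac\delta{e^\varepsilon-1}\Big),$$
which implies the first bound.

Under ρ-zCDP, group privacy bounds the KL divergence between the two output distributions by $\rho m^2$ [BS]. Data processing for this event bounds the divergence below by $\frac23\ln U-\ln2$. ∎

A sketch initialized with Gaussian noise is ρ-zCDP whatever decoder is applied to it. Its maximum error is therefore $\Omega(\sqrt{\log U/\rho})$ as $U\to\infty$. The bound $T$ in Theorem 2 does not depend on $U$.

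## 7. Proof of Theorem 3

Keep $\alpha=1/\lceil16/\eta\rceil$, and now set
$$L=\ln(1/\beta),\quad \kappa=1+\sqrt{2\ln(1/\alpha)},\quad k=\lceil2\kappa^2L/\alpha^2\rceil,\quad w=\lceil16sk/L\rceil .$$
Initialize the counters with independent Gaussians of variance $\nu^2=k/(2\rho)$. The table has ℓ₂-sensitivity $\sqrt k$, so it is ρ-zCDP.

Row $r$ gives the usual estimate $X_r=f_x+d_r+Z_r$, where $d_r$ is the collision error and $Z_r\sim\mathcal N(0,\nu^2)$. These $2k$ error variables are independent and symmetric.

Let χ clip its argument to $[-\kappa\nu,\kappa\nu]$, and put $\Psi(\theta)=\sum_r\chi(X_r-\theta)$. This function is continuous and nonincreasing. Its zeros form a nonempty closed interval inside $[\min_r X_r,\max_r X_r]$. Let $\hat f(x)$ be the midpoint of that interval. Its error is integrable and is an odd function of the symmetric vector $(X_r-f_x)_r$, so the estimator is unbiased.

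Let $\Delta=\Delta_s(f)$. In a given row, $x$ collides with one of the $s$ largest items with probability at most $s/w$. By Chebyshev's inequality, the other items contribute more than Δ in absolute value with probability at most $s/w$. So the expected number of rows with $|d_r|>\Delta$ is at most $2sk/w\le L/8$. By (1), there are at most $L$ such rows, except with probability β.

Put
$$a=(1+\eta)\sqrt{L/\rho}=(1+\eta)\nu\sqrt{2L/k}\le\nu .$$
When there are at most $L$ such rows,
$$\Psi(f_x+\Delta+a)\le Y:=\sum_r\chi(Z_r-a)+2\kappa\nu L .$$

We have $\mathbb E\chi(Z_r)=0$. The difference $\chi(Z_r-a)-\chi(Z_r)$ is never positive. It equals $-a$ when $|Z_r|\le(\kappa-1)\nu$, which has probability at least $1-\alpha$. Also, $2\kappa\nu L\le\alpha\nu\sqrt{2Lk}$ by the choice of $k$. Therefore
$$\mathbb EY\le-\big((1-\alpha)(1+\eta)-\alpha\big)\nu\sqrt{2Lk}\le-\nu\sqrt{2Lk}.$$

The variable $Y$ is a $\sqrt k$-Lipschitz function of $(Z_r)_r$ in the Euclidean norm. Gaussian concentration gives $\Pr[Y\ge\mathbb EY+\lambda]\le e^{-\lambda^2/(2k\nu^2)}$, so $\Pr[Y\ge0]\le\beta$.

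Outside these two failure events, Ψ is negative at $f_x+\Delta+a$, so $\hat f(x)<f_x+\Delta+a$. The lower tail is symmetric and adds another β to the failure probability. ∎

## 8. Limitations

The constants and the dependence on η are not optimized, and no practical advantage is claimed. Our sketches are tuned to one confidence level, whereas [PT] analyse one table at all confidence levels.

Two questions remain open. The first is whether error independent of $U$ is possible in this space when the table itself must be private. The second is whether a polynomial-time test of the hash functions is possible without the extra logarithmic factor in space.
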